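\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\pD}{\partial\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CE}{\mathrm{CE}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Lie $n$-groupoids, stacky Lie $n$-groupoids\\ and their tangent complexes}
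\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhu identified stacky Lie groupoids with Lie 2-groupoids modulo Morita equivalences that fix the objects. We prove such a correspondence for Lie $n$-groupoids for every $1\le n\le\infty$, as an equivalence of $\infty$-categories. We then determine which tangent complexes occur among the presentations of a given stacky groupoid: all those of the right homotopy type. This gives \'etale presentations and sharp dimension bounds. The construction also applies to simplicial Banach manifolds. As a consequence, every Lie $\ell$-algebroid is the differentiation of a finite dimensional Lie $(\ell+1)$-groupoid.
\end{abstract}

\tableofcontents

\section{Introduction}

Higher groupoids enter differential geometry in two forms. They may be simplicial manifolds, as in the integration of $L_\infty$-algebras \cite{getzler,henriques}. They may also be groupoids whose arrows form a stack, as in the integration of Lie algebroids \cite{cf,tz}. The first form is suited to computation, while the second involves no choices. This paper is about the passage from one to the other, and about how small the simplicial manifold can be made.

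Our manifolds are smooth and second countable. Unless they are called Banach, their components have bounded finite dimension. For a simplicial set $S$ and a simplicial object $X$ we write $X(S)=\hom(S,X)$. As usual $\D[m]$ is the $m$-simplex and $\La[m,j]$ is its $j$-th horn.

\begin{defi}[\cite{henriques,zhu06}]
Let $1\le n\le\infty$. A \emph{Lie $n$-groupoid} is a simplicial manifold $X$ whose horn maps $X_m\to X(\La[m,j])$ are surjective submersions for $m\ge1$ and diffeomorphisms for $m>n$. Extending the convention for Lie groupoids, we require $X_m$ to be Hausdorff for $m<n$. The \emph{tangent complex} $A(X)$ is the complex of vector bundles over $X_0$ given by
\[
A_m(X)=\{\xi\in TX_m|_{X_0}: d_i\xi=0\text{ for }1\le i\le m\},\qquad \partial=d_0 .
\]
\end{defi}

A \emph{stacky Lie (SLie) $n$-groupoid} is a groupoid object $\cG_1\Rightarrow M$ in higher stacks, where $M$ is a manifold, $\cG_1$ is a differentiable $(n-1)$-stack, and source and target are surjective submersions (Definition \ref{def:slie}). A simplicial manifold $X$ has a quotient stack $|X|$, and so defines a groupoid object
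\[
\cG(X)=\big(X_0\times_{|X|}X_0\Rightarrow X_0\big).
\]
We call $X$ a \emph{presentation} of $\cG(X)$.

Zhu \cite{zhu06,zhu09} proved that SLie 2-groupoids, which she calls SLie groupoids, correspond bijectively to Lie 2-groupoids modulo \emph{1-Morita equivalence}. This is the relation of being joined by a span of \emph{1-equivalences}, that is, of hypercovers which are diffeomorphisms on objects. She also showed that the \'etale SLie groupoids are those having a presentation with \'etale horn maps in degree 2. Her work suggests three questions.
\begin{itemize}
\item Does the correspondence hold for all $n$, and for morphisms as well as objects?
\item Which tangent complexes and which dimensions can a presentation have?
\item Does every higher Lie algebroid come from a finite dimensional higher Lie groupoid?
\end{itemize}
The first is answered by

\begin{thm}\label{thm:main}
Let $1\le n\le\infty$. The functor $X\mapsto\cG(X)$ induces an equivalence of $\infty$-categories
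\[
\{\text{Lie $n$-groupoids}\}[\text{1-equivalences}^{-1}]\ \simeq\ \{\text{SLie $n$-groupoids}\}.
\]
Equivalence classes of SLie $n$-groupoids correspond bijectively to 1-Morita classes of Lie $n$-groupoids. The same holds for $X\mapsto|X|$, with hypercovers, differentiable $n$-stacks and Morita classes in place of 1-equivalences, SLie $n$-groupoids and 1-Morita classes.
\end{thm}

For the second question, we call a map of complexes of Banach vector bundles an \emph{equivalence} if it is a chain homotopy equivalence in every fibre. In finite rank this means a fibrewise quasi-isomorphism.

\begin{thm}\label{thm:tangent}
Let $1\le n\le\infty$ and let $Y$ be a Lie $n$-groupoid in Banach manifolds. Let $f_0:M\to Y_0$ be a smooth map from a Hausdorff manifold whose image meets every orbit of $Y$. Let $E$ be a complex of finite rank vector bundles over $M$, with $E_0=TM$ and $E_m=0$ unless $0\le m\le n$. Let $\varphi:E\to f_0^*A(Y)$ be an equivalence with $\varphi_0=df_0$.

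Then there are a finite dimensional Lie $n$-groupoid $X$ with $X_0=M$ and $A(X)=E$, and a weak equivalence $f:X\to Y$ which extends $f_0$ and induces $\varphi$. At each $x\in X_m$, the fibre dimension of $X_m\to X(\La[m,0])$ is the rank of $E_m$ at the last vertex of $x$.
\end{thm}

Weak equivalences are defined in Section \ref{sec:tangent}; for finite dimensional $Y$ they induce $|X|\simeq|Y|$. Say that $X$ has \emph{type} $(r_0,r_1,\dots)$ if $X_m$ has pure dimension $\sum_k\binom mk r_k$ for all $m$.

\begin{cor}\label{cor:size}
Let $Y$ be a Lie $n$-groupoid, and let $b_i(y)=\dim H_i(A(Y)_y)$ for $y\in Y_0$.
\begin{enumerate}
\item A complex $E$ of vector bundles in degrees $0\le m\le n$, with $E_0=TY_0$, is the tangent complex of a presentation of $\cG(Y)$ if and only if there is an equivalence $E\to A(Y)$ which is the identity in degree $0$.
\item Let $k\ge2$. Then $\cG(Y)$ has a presentation whose horn maps are \'etale in all degrees $\ge k$ if and only if $b_i\equiv0$ for all $i\ge k$.
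\item If $Y_0$ is a point, $\cG(Y)$ has a presentation of type $(0,b_1,b_2,\dots)$. It has the least possible dimension in every degree.
\item Let $n<\infty$. Then $Y$ is Morita equivalent to a Lie $n$-groupoid of type $(r_0,\dots,r_n,0,\dots)$ if and only if for all $y\in Y_0$
\[
\sum_{i=0}^m(-1)^{m-i}\big(r_i-b_i(y)\big)\ge0\quad(0\le m\le n),\qquad\text{with equality for }m=n.
\]
\end{enumerate}
\end{cor}

Zhu's \'etale presentations are the case $n=k=2$ of item 2. We allow Banach manifolds in Theorem \ref{thm:tangent} in order to answer the third question, which is listed as an open problem by Cabrera and del Hoyo \cite[\S1]{cdh}. Differentiation is meant in their sense.

\begin{thm}\label{thm:lie3}
Let $1\le\ell<\infty$. Every Lie $\ell$-algebroid over a Hausdorff manifold $M$ is isomorphic to the differentiation of a finite dimensional Lie $(\ell+1)$-groupoid over $M$ whose horn maps in degree $\ell+1$ are \'etale.
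\end{thm}

One cannot replace $\ell+1$ by $\ell$ in general, since there are non-integrable Lie algebroids \cite{cf}.

Let us compare these results with earlier work. For finite $n$, Pridham \cite{pridham} identified geometric $n$-stacks with $n$-hypergroupoids modulo hypercovers in homotopical algebraic geometry, and Nuiten \cite{nuiten} did so for derived manifolds. For finite $n$, the last sentence of Theorem \ref{thm:main} is the expected analogue of their theorems. What we add is that the manifold of objects is kept fixed, that $n$ may be infinite, and above all the control of the tangent complex. Theorem \ref{thm:lie3} for $\ell=1$ is due to Tseng and Zhu \cite{tz,zhu-lie2}. For $M$ a point, Rogers and Wolfson \cite{rw} constructed finite dimensional locally minimal models of Henriques' integration, using Postnikov towers. This is the closest precedent for Theorem \ref{thm:tangent} and for item 3 above. For general $M$ and $\ell$, \v Severa and \v Sira\v n \cite{ss} constructed a local finite dimensional integration and a global infinite dimensional one. We use the latter.

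The main technical point is that a chart in degree $m$ must receive all the degenerate $m$-simplices, and these do not form a manifold. We handle this by extending Zhu's lemma on good charts.

\section{Lie $n$-groupoids}\label{sec:lie}

An inclusion $S\subset T$ of simplicial sets is an \emph{expansion} if $T$ is obtained from $S$ by filling finitely many horns. If $X(S)$ is a (Banach) manifold and the corresponding horn maps of $X$ are surjective submersions, then $X(T)\to X(S)$ is a surjective submersion of (Banach) manifolds. In particular $X(\La[m,j])$ is a manifold once the Kan conditions hold in degrees $<m$ \cite[\S2]{henriques}. A tangent vector to such a space is a compatible family of tangent vectors indexed by the simplices.

We write $\star$ for the join. For a subcomplex $S$ of a simplex, the inclusions $\{i\}\star S\subset\D[1]\star S$ are expansions: add the simplices $\D[1]\star\tau$, starting with $\tau=\emptyset$, in order of dimension. Since a horn is a cone, the same argument shows that $\La[m,j]\subset\D[0]\star\La[m,j]$ is an expansion.

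\begin{defi}
A finite sequence of closed submanifolds $L_i$ of a Hausdorff manifold $W$ is \emph{retractile} if at every point of $L_i$ there is a germ of a smooth retraction $r_i:W\to L_i$ with $r_i(L_j)\subset L_j$ for all $j<i$. We write $L$ for the union of the $L_i$ as subsheaves of $W$, and $|L|$ for their union as subsets.
\end{defi}

A map $g$ from $L$ to a Banach space is thus a compatible family of smooth maps on the $L_i$. It extends smoothly near any $w\in|L|$ by Moore's formula for simplicial groups: start from $F=0$, run in order through the $L_i$ containing $w$, and each time replace
\begin{equation}\label{eq:moore}
F\quad\text{by}\quad F+(g-F)\circ r_i .
\end{equation}
If $L_k$ is the last member, then the $L_j\cap L_k$ for $j<k$ are retractile in $L_k$. Indeed the germs $r_kr_j$ are suitable retractions, and a smooth retract is a submanifold.

\begin{lemma}\label{lem:latch}
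Let $X$ be a Hausdorff simplicial manifold defined in degrees $<m$ and satisfying the Kan conditions there. The images $L_0,\dots,L_{m-1}$ of the maps $s_i:X_{m-1}\to X(\La[m,0])$ are retractile, and their union $L$ is the $m$-th latching object of $X$, in sheaves of sets or of spaces.
\end{lemma}

\begin{proof}
The face $d_{i+1}$ is defined on $X(\La[m,0])$, so $r_i=s_id_{i+1}$ is a retraction onto $L_i$. For $j<i$ we have $r_is_j=s_js_{i-1}d_i$. This proves the first claim.

The latching object of a simplicial set, also in the homotopical sense, is its set of degenerate $m$-simplices. So it remains to see that $s_ix=s_jy$ whenever these simplices have the same faces $d_1,\dots,d_m$. If $i=j$, apply $d_{i+1}$. If $i<j$, then $y=d_{j+1}s_ix=s_id_jx$. Hence $s_jy=s_is_{j-1}d_jx$, and we are back in the first case.
\end{proof}

The images of the degeneracies in the horn space are also used, near the units, in \cite[\S2]{cdh}.

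\section{SLie $n$-groupoids}

A \emph{stack} is a hypercomplete sheaf of spaces on the site of manifolds with open covers. Limits and colimits of stacks are homotopy limits and colimits, and $|\cZ|$ is the colimit of a simplicial stack $\cZ$. An \emph{epimorphism} is a locally surjective map. We use the following standard facts \cite[Ch.~6]{htt}.

The stalks at the origins of the spaces $\R^d$ preserve colimits and finite limits, and together they detect equivalences and epimorphisms. A \emph{groupoid object} is a simplicial stack $\cG$ whose horn maps are equivalences in degrees $\ge2$. It is the \v Cech nerve of the epimorphism $\cG_0\to|\cG|$, and every epimorphism is recovered in this way from its \v Cech nerve.

We define smoothness by the usual induction \cite{tv,pridham}, arranged so as to include $n=\infty$. For a class $\cK$ of maps of stacks, let $\cK^+$ be the class of maps $\cX\to\cY$ with the following property for every map $N\to\cY$ from a manifold:
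\begin{equation}\label{eq:plus}
\begin{gathered}
\text{there are a manifold $U$ and a map $U\to N\times_\cY\cX$ in $\cK$}\\
\text{such that $U\to N$ is a surjective submersion.}
\end{gathered}
\end{equation}
Let $\cK_k$ be the class of equivalences for $k<0$, and put $\cK_k=\cK_{k-1}^+$ for $k\ge0$. Let $\cK_\infty$ be the union of all classes $\cK$ with $\cK\subset\cK^+$. Since $\cK\mapsto\cK^+$ is monotone, we have $\cK_k\subset\cK_{k+1}\subset\cK_\infty=\cK_\infty^+$. The members of $\cK_k$ are called \emph{$k$-covers}, and we set $\infty-k=\infty$. The $0$-covers are the representable surjective submersions.

\begin{defi}\label{def:slie}
A \emph{differentiable $n$-stack} is a stack which receives an $(n-1)$-cover from a manifold. An \emph{SLie $n$-groupoid} is a groupoid object $\cG$ such that $\cG_0$ is a Hausdorff manifold and $d_0,d_1:\cG_1\to\cG_0$ are $(n-1)$-covers. Morphisms are all maps of stacks, respectively of simplicial stacks.
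\end{defi}

For $n=2$ this is the simplicial form of Zhu's definition: $\cG_1$ is a differentiable stack in the usual sense, and the simplicial object encodes the associator, the units and their coherences.

\begin{lemma}\label{lem:covers}
\begin{enumerate}
\item If $\cK$ is closed under composition and base change, so is $\cK^+$. Every $\cK_k$ has these properties and consists of epimorphisms. An $\infty$-cover between manifolds is a surjective submersion.
\item Suppose that $\cK=\cK_{-1}$, or that $\cK$ contains $\cK_0$ and is closed under composition and base change. If \eqref{eq:plus} holds for one epimorphism $N_0\to\cY$ from a manifold, then $\cX\to\cY$ is in $\cK^+$.
\item Let $U'\to U\to\cY$ be maps with $U,U'$ manifolds. If the composite is a $k$-cover, $0\le k\le\infty$, then so is $U^\circ\to\cY$ for some open set $U^\circ\subset U$ containing the image of $U'$.
\end{enumerate}
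\end{lemma}

\begin{proof}
1. Base change is clear. Given $\cX\to\cY\to\cZ$ in $\cK^+$ and $N\to\cZ$, choose first $U\to N\times_\cZ\cY$ and then $V\to U\times_\cY\cX$ as in \eqref{eq:plus}. Then $V$ serves for the composite. This settles finite $k$. If $\cK$ is the closure of $\cK_\infty$ under the two operations, then $\cK^+$ is closed and contains $\cK_\infty$. So $\cK\subset\cK^+$, and $\cK=\cK_\infty$. Property \eqref{eq:plus} gives local sections, so covers are epimorphisms. If $P\to N$ is a cover of manifolds, there is a surjection $U\to P$ such that $U\to N$ is a surjective submersion. Hence $P\to N$ is one.

2. Let $U_0$ serve for $N_0$. Given $N\to\cY$, the disjoint union $N'$ of some countable open cover of $N$ lifts to $N_0$. If $\cK\supset\cK_0$, then $N'\times_{N_0}U_0$ serves for $N$. If $\cK=\cK_{-1}$, the pieces of $N'\times_{N_0}U_0$ glue to a manifold representing $N\times_\cY\cX$.

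3. Choose a $(k-1)$-cover $(a,b):V\to U\times_\cY U'$ from a manifold, with $a$ a surjective submersion. Suppose that $N\to U$ is a map of manifolds such that $N\to\cY$ is a cover. Then $N\times_UV\to N\times_\cY U'\to U'$ is a cover of manifolds. So $b$ is surjective, and is a submersion at all points above the image of $N$.

Let $V^\circ$ be the open set where $b$ is a submersion, and $U^\circ=a(V^\circ)$. Taking $N=U'$ shows that $U^\circ$ contains the image of $U'$ and that $b(V^\circ)=U'$. Thus $V^\circ\to\cY$ is a cover. Taking $N=V^\circ$ gives $a^{-1}(U^\circ)=V^\circ$. Now apply item 2 with $N_0=U'$.
\end{proof}

\subsection{Good charts}

Throughout this subsection $L$ is a retractile union in a Hausdorff manifold $W$.

\begin{lemma}\label{lem:ext}
Let $\cP\to W$ be an $\infty$-cover. Every section $\sigma$ over $L$ extends to an open neighbourhood of $|L|$.
\end{lemma}

\begin{proof}
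Fix an $\infty$-cover $U\to\cP$ from a manifold such that $U\to W$ is a submersion.

\emph{Local step.} We prove two statements near a point $w$, by induction on the number $k$ of members of $L$.
\begin{enumerate}
\item[$(a_k)$] A map from $L$ to a stack $\cY$ lifts near $w$ along any $\infty$-cover $\cU\to\cY$.
\item[$(b_k)$] A section over $L$ of any $\infty$-cover of $W$ extends near $w$.
\end{enumerate}
Both are clear for $k=0$. Write $L=L'\cup L_k$; this is a pushout over $L'\cap L_k$. For $(a_k)$, lift on $L'$ by $(a_{k-1})$. This gives a section of $L_k\times_\cY\cU\to L_k$ over $L'\cap L_k$, which extends by $(b_{k-1})$. The two lifts glue. For $(b_k)$, lift $\sigma$ to $U$ by $(a_k)$. Near $w$ the lift lies in a product chart $V\times\R^q\subset U$ with $V\subset W$ open, and it extends by \eqref{eq:moore}.

\emph{Global step.} We show that $\sigma$ extends near any closed set $C\subset|L|$ of inductive dimension $\le d$. We use induction on $d$, for all $W,L,\cP$ at once. The case $d=-1$ is empty, and $d=\dim W$ gives the lemma.

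Cover $C$ by a locally finite sequence of small, relatively compact, relatively open sets $G_\alpha$ whose boundaries in $C$ have dimension $\le d-1$. The union $A$ of these boundaries is closed and has dimension $\le d-1$ by the sum theorem \cite{hw}. The compact sets $C_\alpha=\overline{G_\alpha}\setminus\bigcup_{\beta<\alpha}G_\beta$ cover $C$, and two of them meet only inside $A$. By the local step we may assume that $C_\alpha$ has a neighbourhood $V_\alpha$ with a section $g_\alpha$ of a product chart $V_\alpha\times\R^{q_\alpha}\subset U$, which lifts $\sigma$ on $L\cap V_\alpha$.

By induction, $\sigma$ has an extension $s$ over an open set $O\supset A$. Apply the induction hypothesis again, to the pullback of $U\to\cP$ along $s|_{O\cap V_\alpha}$, its section $g_\alpha|_L$, and the set $A\cap C_\alpha$. We obtain a lift $\tilde s_\alpha$ of $s$ to $U$ near $A\cap C_\alpha$ which agrees with $g_\alpha$ on $L$. After shrinking its domain, it lies in the product chart. Let $\rho_\alpha:V_\alpha\to[0,1]$ be smooth, supported in this domain, and equal to $1$ on an open set $O_\alpha\supset A\cap C_\alpha$. Then
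\begin{equation}\label{eq:patch}
s_\alpha=\rho_\alpha\tilde s_\alpha+(1-\rho_\alpha)g_\alpha
\end{equation}
defines an extension of $\sigma$ over $V_\alpha$. Over $O_\alpha$ it is identified with $s$ as an extension of $\sigma$.

Choose an open set $O'$ with $A\subset O'\subset O$ and $\overline{O'}\cap C_\alpha\subset O_\alpha$ for all $\alpha$. The compact sets $C_\alpha\setminus O'$ are disjoint and locally finite. So they have disjoint open neighbourhoods $V'_\alpha\subset V_\alpha$ with $V'_\alpha\cap O'\subset O_\alpha$. The sections $s|_{O'}$ and $s_\alpha|_{V'_\alpha}$ now glue, as there are no triple overlaps.
\end{proof}

The same patching gives a statement that we need in Section \ref{sec:tangent}.

\begin{lemma}\label{lem:banach}
Let $p:P\to W$ be a submersion from a Banach manifold.
\begin{enumerate}
\item Every section over $L$ extends to a neighbourhood of $|L|$.
\item Let $\sigma$ be a section over $W$, let $F\to W$ be a vector bundle of finite rank, and let $\psi:F\to\sigma^*\ker dp$ be a bundle map. Then there is a map $e$ over $W$, from a neighbourhood of the zero section of $F$ to $P$, which along the zero section equals $\sigma$ and has vertical derivative $\psi$.
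\end{enumerate}
\end{lemma}

\begin{proof}
Use product charts of $P$ whose fibres are balls in Banach spaces. Local solutions are given by \eqref{eq:moore} in case 1, and by $(w,t)\mapsto\sigma(w)+\psi(t)$ in case 2. In case 2 we regard them as sections of $F\times_WP\to F$ near the zero section. Now repeat the global step with $U=P$ (respectively $F\times_WP$) and $\tilde s_\alpha=s$. Formula \eqref{eq:patch} preserves both the prescribed values and the prescribed first derivatives.
\end{proof}

When $L$ is a single manifold and $k=1$, the next result is Zhu's good chart lemma \cite[\S3.1]{zhu06}. Our proof borrows from Gromov \cite{gromov} the idea of combining several sprays into a dominating one.

\begin{prop}\label{prop:good}
Let $\cP\to W$ be a $k$-cover, $1\le k\le\infty$, and let $\sigma$ be a section over $L$. Then $\sigma$ factors through a $(k-1)$-cover $U\to\cP$ with $U$ a Hausdorff manifold.
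\end{prop}

\begin{proof}
Extend $\sigma$ to an open set $O\supset|L|$ by Lemma \ref{lem:ext}. Choose a $(k-1)$-cover $u:U_0\to\cP$ from a manifold such that $U_0\to W$ is a submersion. Replacing $U_0$ by a countable disjoint union of open subsets, we may take it to be Hausdorff. Let $q=\dim U_0$ and $d=\dim W$.

Locally $\sigma$ lifts to $U_0$. Every open cover of $O$ is refined by $d+1$ families, each consisting of disjoint open sets. Hence there are an open cover $O_0,\dots,O_d$ of $O$ and submersions $h_c:O_c\times\R^q\to U_0$ over $W$ with $uh_c(w,0)\simeq\sigma(w)$. Let $(\rho_c)$ be a subordinate partition of unity. The maps
\[
(w,t)\mapsto uh_c(w,\rho_c(w)t)\quad(w\in O_c),\qquad (w,t)\mapsto\sigma(w)\quad(w\notin\operatorname{supp}\rho_c)
\]
glue to a map $e_c:O\times\R^q\to\cP$ over $W$ which restricts to $\sigma$ on $O\times0$.

Regard the domain of $e_c$ as the $c$-th axis in $O\times(\R^q)^{d+1}$. The axes are retractile by the linear projections, and any two of them meet in $O\times0$. By Lemma \ref{lem:ext} the $e_c$ extend to a map $U_1\to\cP$, where $U_1$ is an open neighbourhood of the axes.

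Let $U'$ be the disjoint union of the parts $\{\rho_c\ne0\}\times\R^q$ of the axes. The composite $U'\sqcup U_0\to U_1\sqcup U_0\to\cP$ is a surjective submersion onto $U_0$ followed by $u$, so it is a $(k-1)$-cover. Lemma \ref{lem:covers}(3) gives an open set $U\subset U_1\sqcup U_0$ which contains $O\times0$ and is a $(k-1)$-cover of $\cP$.
\end{proof}

\section{From SLie $n$-groupoids to Lie $n$-groupoids}

Fix $1\le n\le\infty$. A map $f:\cZ\to\cY$ of simplicial stacks has matching maps
\[
\mu_m:\cZ_m\longrightarrow\cM_m(f)=\cZ(\pD[m])\times_{\cY(\pD[m])}\cY_m .
\]

\begin{defi}
The map $f$ is a \emph{hypercover} if $\mu_m$ is an $(n-1-m)$-cover for all $m\ge0$. It is a \emph{1-equivalence} if moreover $f_0$ is an equivalence. A simplicial stack is \emph{$n$-Kan} if its horn maps in degree $m$ are $(n-m)$-covers for all $m\ge1$.
\end{defi}

By Lemma \ref{lem:covers}(1) and \cite[\S2.1]{zhu09}, for Lie $n$-groupoids these are Zhu's hypercovers. Two Lie $n$-groupoids are \emph{Morita} (respectively \emph{1-Morita}) \emph{equivalent} if a third one maps to both by hypercovers (respectively 1-equivalences).

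Hypercovers and 1-equivalences are closed under composition and base change, because covers are. On stalks a hypercover is a trivial Kan fibration of simplicial spaces, so it induces an equivalence $|\cZ|\simeq|\cY|$ \cite[\S A.5]{sag}. Lie $n$-groupoids, SLie $n$-groupoids and constant simplicial stacks are $n$-Kan.

Since $\pD[m]$ is obtained from $\La[m,j]$ by attaching one face, the first map in
\begin{equation}\label{eq:factor}
\cM_m(f)\longrightarrow\cZ(\La[m,j])\times_{\cY(\La[m,j])}\cY_m\longrightarrow\cZ(\La[m,j])
\end{equation}
is a base change of $\mu_{m-1}$. The second is a base change of a horn map of $\cY$. So if $\cY$ is $n$-Kan and $\mu_{m-1}$ is an $(n-m)$-cover, the composite is an $(n-m)$-cover. In particular the source of a hypercover is $n$-Kan if its target is.

\begin{thm}\label{thm:resolve}
Let $\cY$ be $n$-Kan, and let $M\to\cY_0$ be an $(n-1)$-cover from a Hausdorff manifold. It extends to a hypercover $f:X\to\cY$, where $X$ is a Lie $n$-groupoid with $X_0=M$.
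\end{thm}

\begin{proof}
Suppose that $X$ and $f$ have been constructed, with the required properties, in degrees $<m$. To extend them to degree $m$ is to factor the canonical map from the latching object as $L\to X_m\to\cM_m(f)$ \cite[\S A.2.9]{htt}. The space $W=X(\La[m,0])$ is a manifold, and $\cM_m(f)\to W$ is an $(n-m)$-cover by \eqref{eq:factor}.

If $m\ge n$, then $\cM_m(f)$ is a manifold, and we take it as $X_m$. If $m<n$, then $L\to\cM_m(f)$ is a section over a retractile union in $W$, by Lemma \ref{lem:latch}. Proposition \ref{prop:good} factors it through an $(n-1-m)$-cover from a Hausdorff manifold $X_m$. In both cases \eqref{eq:factor} shows that the horn maps of $X$ in degree $m$ are $(n-m)$-covers of manifolds. So they are surjective submersions, and diffeomorphisms if $m>n$.
\end{proof}

\section{From Lie $n$-groupoids to SLie $n$-groupoids}

\begin{thm}\label{thm:realize}
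Let $X$ be a Lie $n$-groupoid. The map $\epsilon$ from $X$ to the constant simplicial stack $|X|$ is a hypercover. Consequently $|X|$ is a differentiable $n$-stack, $\cG(X)$ is an SLie $n$-groupoid, and $X\to\cG(X)$ is a 1-equivalence.
\end{thm}

\begin{proof}
Each stalk $S$ of $X$ is a Kan complex with unique horn fillers in degrees $>n$. The stalk of $\cM_m=\cM_m(\epsilon)$ is the disjoint union, over all maps $\pD[m]\to S$, of their spaces of extensions to $\D[m]$. Its components are the homotopy classes of $m$-simplices relative to the boundary. So $\mu_m$ is an epimorphism. For $m\ge n$ these classes are singletons and the components are contractible, so $\mu_m$ is an equivalence.

Since horns are contractible, \eqref{eq:factor} gives
\[
\cM_{m+1}\simeq X(\La[m+1,0])\times_{\cM_m}X_m .
\]
The projection to $X_m$ has the section $\mu_{m+1}s_0$. Thus $\mu_m$ factors through $X(\La[m+1,0])\to\cM_m$, and the latter map is an epimorphism. Moreover $X_{m+1}\to X(\La[m+1,0])$ is a surjective submersion. So for any $\cK$ as in Lemma \ref{lem:covers}(2),
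\[
\mu_{m+1}\in\cK\quad\Longrightarrow\quad\mu_m\in\cK^+ .
\]
For finite $n$, descending induction shows that $\mu_m$ is an $(n-1-m)$-cover. For $n=\infty$, let $\cK$ be generated under composition and base change by $\cK_0$ and all the $\mu_m$. Then $\cK\subset\cK^+$, so the $\mu_m$ are $\infty$-covers.

In particular $X_0\to|X|$ is an $(n-1)$-cover, and its \v Cech nerve $\cG(X)$ is an SLie $n$-groupoid. The matching maps of $\cG(X)\to|X|$ are equivalences in positive degrees. So in these degrees $X\to\cG(X)$ has the same matching maps as $\epsilon$.
\end{proof}

\section{The one-to-one correspondence}

Let $\mathsf C$ be the category of Lie $n$-groupoids. It is an essentially small full subcategory of simplicial stacks. A simplicial stack $\cZ$ defines a presheaf of spaces $h_\cZ=\Map(-,\cZ)$ on $\mathsf C$. For a presheaf $\Phi$ put $\Phi(\cZ)=\Map(h_\cZ,\Phi)$. Call $\Phi$ \emph{local} if it inverts the 1-equivalences in $\mathsf C$.

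\begin{lemma}\label{lem:local}
Let $\Phi$ be local and $j$-truncated for some finite $j$. Then $\Phi(\cY)\to\Phi(\cZ)$ is an equivalence for every 1-equivalence $\cZ\to\cY$ of simplicial stacks.
\end{lemma}

\begin{proof}
All these maps are $j$-truncated. Supposing that they are all $t$-truncated for some $t\ge-1$, we show that they are all $(t-1)$-truncated. This suffices, since $(-2)$-truncated maps are equivalences.

The presheaf $h_\cY$ is a colimit of representables $h_Y$. Colimits are universal, so $h_\cZ$ is the corresponding colimit of the $h_{Y\times_\cY\cZ}$. Limits of $(t-1)$-truncated maps are $(t-1)$-truncated. Hence we may assume that $\cY=Y$ is in $\mathsf C$.

Then $\cZ$ is $n$-Kan, and Theorem \ref{thm:resolve} gives a 1-equivalence $Z\to\cZ$ with $Z\in\mathsf C$. The composite $\Phi(Y)\to\Phi(\cZ)\to\Phi(Z)$ is an equivalence, and the second map is $t$-truncated. So the first map is a section of a $t$-truncated map, and is therefore $(t-1)$-truncated.
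\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:realize} the functor $\cG(-)$ takes values in SLie $n$-groupoids. It inverts 1-equivalences, since these preserve $X_0\to|X|$. For an SLie $n$-groupoid $\cG$, Theorem \ref{thm:resolve} with $M=\cG_0$ gives a 1-equivalence $X\to\cG$, and then $\cG(X)\simeq\cG$. So the functor is essentially surjective.

The \v Cech nerve is right adjoint to $\cZ\mapsto(\cZ_0\to|\cZ|)$. Hence
\[
h_{\cG(X)}(Y)\simeq\Map(\cG(Y),\cG(X)),
\]
and $h_{\cG(X)}$ is local. Let $h_X\to h'_X$ be the universal map to a local presheaf. The space $h'_X(Y)$ is the space of maps from $Y$ to $X$ in the localization of $\mathsf C$. So full faithfulness means that $h'_X\to h_{\cG(X)}$ is an equivalence.

By Theorem \ref{thm:realize} and Lemma \ref{lem:local}, this map induces an equivalence on maps into any truncated local presheaf. Truncations of local presheaves are local. By the Yoneda lemma the map is an equivalence on all truncations, and by Whitehead's theorem it is an equivalence.

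If $\cG(X)\simeq\cG(X')$, apply Theorem \ref{thm:resolve} to $X\times_{\cG(X)}X'$. This gives a Lie $n$-groupoid with 1-equivalences to $X$ and to $X'$.

For the last sentence of the theorem, repeat the lemma and this proof with hypercovers in place of 1-equivalences and the constant object $|X|$ in place of $\cG(X)$. Each time Theorem \ref{thm:resolve} is used, the stack in degree $0$ is a differentiable $n$-stack. So it has an $(n-1)$-cover by a Hausdorff manifold, as required.
\end{proof}

\section{Presentations with a given tangent complex}\label{sec:tangent}

In this section we prove Theorem \ref{thm:tangent}, and we keep its notation. A map of Banach bundles is \emph{split} if it has a bounded right inverse in each fibre. This is an open condition. Over a Hausdorff finite dimensional base, a split map has a smooth right inverse and its kernel is a subbundle. Bundle maps also extend from closed submanifolds of such a base. By extending homotopies we obtain:
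\begin{equation}\label{eq:rep}
\begin{gathered}
\text{given a homotopy class of chain maps, every representative of its restriction}\\
\text{to a closed submanifold extends to a representative of the class.}
\end{gathered}
\end{equation}

\subsection{Weak equivalences}

For a map $f:X\to Y$ and a subcomplex $S\subset\D[m]$, put
\[
Q(S)=X(S)\times_{Y(S)}Y(\D[0]\star S).
\]
Thus $Q(\emptyset)=Y_0$, and $Q_m=Q(\D[m])$ consists of the pairs $(x,y)\in X_m\times Y_{m+1}$ with $d_0y=f(x)$. Let
\[
\beta_m:Q_m\to Q(\pD[m]),\qquad \iota:X_m\to Q_m,\quad\iota(x)=(x,s_0f(x)),
\]
where $\beta_m$ is the restriction. If $\beta_k$ is a surjective submersion for all $k<m$, then $Q(\pD[m])$ is a Banach manifold, as one sees by attaching one simplex at a time.

We call $f$ a \emph{weak equivalence} if all $\beta_m$ are surjective submersions. This is the criterion of Behrend and Getzler \cite{bg}. On stalks, the fibres of $Q_\bullet\to Y_0$ are the homotopy fibres of $f$, and the condition makes them contractible. So for finite dimensional $Y$ we get $|X|\simeq|Y|$.

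Suppose that $X$ and $f$ are given in degrees $\le m$, with $\beta_0,\dots,\beta_m$ surjective submersions. \emph{Then $X$ satisfies the Kan conditions in degrees $\le m$.} Indeed, $X(\La[m,j])$ is a manifold by induction. Both maps in
\[
Q_m\to Q(\La[m,j])\to X(\La[m,j])
\]
are surjective submersions, the second because $\La[m,j]\subset\D[0]\star\La[m,j]$ is an expansion. Their composite factors through the surjection $Q_m\to X_m$.

\subsection{Transport along an edge}

Let $X$ and $f$ be given in degrees $<m$, with $\beta_0,\dots,\beta_{m-1}$ surjective submersions. Put
\[
P_m=X(\pD[m])\times_{Y(\pD[m])}Y_m,\qquad \La_m=X(\La[m,0]),
\]
where $P_0=Y_0$ and $\La_0$ is a point. For $m\ge1$ we have
\begin{equation}\label{eq:P}
P_m=\La_m\times_{Q(\pD[m-1])}Q_{m-1}.
\end{equation}
So $P_m$ is a Banach manifold and $p:P_m\to\La_m$ is a surjective submersion.

For $y\in Y_l$ let $K(y)=\{\eta\in T_yY_l:d_i\eta=0\text{ for }1\le i\le l\}$. Define a complex $C$ of Banach bundles on $P_m$ as follows. At a point with component $y\in Y_m$,
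\[
C_m=\ker dp,\qquad C_l=K(s_0^{\,l-m}y)\quad(l>m).
\]
The differential is $d_0$, read as $\eta\mapsto(0,d_0\eta)$ in the lowest degree. For $m=0$ this is $A(Y)$.

Now let $X_m$ be any manifold with a map to $P_m$. This is enough to define $Q_m$, $\beta_m$ and $\iota$. If $\beta_m$ is a submersion, define in the same way a complex $D^m$ on $Q_m$. At $(x,y)$,
\[
D^m_{m+1}=\ker d\beta_m,\qquad D^m_l=K(s_0^{\,l-m-1}y)\quad(l>m+1).
\]
Explicitly, $\ker d\beta_m$ consists of the $(\xi,\eta)\in T_xX_m\oplus K(y)$ such that all faces of $\xi$ vanish and $df(\xi)=d_0\eta$. By \eqref{eq:P}, for $m\ge1$ the complex $C$ is the pullback of $D^{m-1}$ to $P_m$.

\begin{lemma}\label{lem:transport}
\begin{enumerate}
\item If $\beta_m$ is a submersion at $\iota(x)$, it is a submersion at every $(x,y)\in Q_m$.
\item Let $\beta_m$ be a submersion. To each map $q=(x,y):N\to Q_m$ from a Hausdorff manifold one can attach a homotopy class of equivalences $(\iota x)^*D^m\to q^*D^m$. These classes are compatible with pullback in $N$, and for $q=\iota x$ the class is that of the identity.
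\end{enumerate}
\end{lemma}

\begin{proof}
Regard $z=s_1y$ as a point of $Y(\D[1]\star\D[m])$. It restricts to $y$ on $\{0\}\star\D[m]$ and to $s_0f(x)$ on $\{1\}\star\D[m]$.

1. Take a tangent vector to $Q(\pD[m])$ at $\beta_m(x,y)$. Its $Y$-part is defined on $\{0\}\star\pD[m]$. Extend it to a tangent vector along $z$ on the expansion $\D[1]\star\pD[m]$. Restrict to $\{1\}\star\pD[m]$, keeping the $X$-part, and apply a right inverse of $d\beta_m$ at $\iota(x)$. This gives $\xi\in T_xX_m$, and extends the $Y$-part to
\[
\D[1]\star\pD[m]\ \cup\ \{1\}\star\D[m]=\La[m+2,1].
\]
Fill this horn and restrict to $\{0\}\star\D[m]$. Each step is given by a bounded linear map. So we have constructed a right inverse of $d\beta_m$ at $(x,y)$.

2. For $\alpha:\D[k]\to\D[1]$, let $R_\alpha$ be the family over $N$ of pairs $(\xi,\eta)$ such that
\begin{itemize}
\item $\xi\in T_xX_m$ has vanishing faces, and
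\item $\eta$ is tangent to $Y(\D[k]\star\D[m])$ at $(\alpha\star\id)^*z$, vanishes on $\D[k]\star\pD[m]$, and equals $df(\xi)$ on $\D[m]$.
\end{itemize}
For a simplicial set $S$ over $\D[1]$, let $R(S)$ be the limit of the $R_\alpha$ over the simplices of $S$. For $k=0$ we get the bundle $\ker d\beta_m$ along $q$ or along $\iota x$. For $k\ge1$ we have
\[
\La[k,j]\star\D[m]\ \cup\ \D[k]\star\pD[m]=\La[k+1+m,j],
\]
so $R_\alpha\to R(\La[k,j])$ is a base change of the derivative of a horn map of $Y$. By induction, $R(S)$ is a Banach bundle whenever $S$ is an expansion of a vertex, and further expansions induce split maps.

Consider the simplicial Banach bundles $G_k=R(\D[1]\times\D[k])$ and $G^i_k=R(\{i\}\times\D[k])$ for $i=0,1$. Both inclusions
\[
\{i\}\times\D[k]\ \subset\ \{i\}\times\D[k]\cup\D[1]\times\pD[k]\ \subset\ \D[1]\times\D[k]
\]
are expansions. So $\Hom(B,G)\to\Hom(B,G^i)$ is a trivial fibration of simplicial abelian groups for every Banach bundle $B$ over $N$. The cone of the normalization of $G\to G^i$ therefore becomes exact under every $\Hom(B,-)$. Being bounded below, it is contractible. Thus both maps $G\to G^i$ induce homotopy equivalences of normalized complexes.

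Up to the shift of degrees by $m+1$, the normalized complexes of $G^0$ and $G^1$ are $q^*D^m$ and $(\iota x)^*D^m$. This defines the class, and the construction commutes with pullback. If $q=\iota x$, then $z=s_0^2f(x)$ and $R_\alpha$ depends only on $k$. The maps $G\to G^0$ and $G\to G^1$ then have a common section, so the class is the identity.
\end{proof}

We write $v$ for the last vertex map to $M$. The symbols $E_{\ge m}$ and $E_{>m}$ denote the complexes obtained by discarding the lower terms of $E$. The next lemma says which data on a chart allow the induction to continue.

\begin{lemma}\label{lem:step}
Let $e:X_m\to P_m$ be a map from a Hausdorff manifold, with $X_0=M$ if $m=0$. Suppose that $pe$ is a submersion, and let $V=\ker d(pe)$. Suppose given an isomorphism $\theta:v^*E_m\to V$ and an equivalence $\Psi:v^*E_{\ge m}\to e^*C$ with $\Psi_m=de\circ\theta$. Then $\beta_m$ is a submersion, and
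\[
\psi^m=\big((\theta\partial,\Psi_{m+1}),\ \Psi_{m+2},\ \Psi_{m+3},\dots\big):\ v^*E_{>m}\longrightarrow\iota^*D^m
\]
is an equivalence.
\end{lemma}

\begin{proof}
Using $\theta$, and up to signs, the cone of $\Psi$ at a point $x$ is the contractible complex
\begin{equation}\label{eq:cone}
C_m\xleftarrow{\ (de,\partial)\ }V\oplus C_{m+1}\longleftarrow E_{m+1}\oplus C_{m+2}\longleftarrow\cdots .
\end{equation}
So its first map is split. Since $pe$ is a submersion, $(de,\partial):T_xX_m\oplus C_{m+1}\to T_{e(x)}P_m$ is split too.

Let $b$ be tangent to $Q(\pD[m])$ at $\beta_m\iota(x)$. Its $Y$-part is a horn; fill it by a tangent vector $\eta$ at $s_0f(x)$. The $X$-part of $b$, together with $d_0\eta$, is a tangent vector to $P_m$. Write this vector as $de(\xi)+\partial\kappa$. Then $(\xi,\eta-\kappa)$ is tangent to $Q_m$ and maps to $b$. All choices can be made bounded and linear in $b$. So $\beta_m$ is a submersion at each $\iota(x)$, and hence everywhere by Lemma \ref{lem:transport}(1).

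Finally, $\iota^*D^m_{m+1}=\{(\xi,\eta)\in V\oplus C_{m+1}:de(\xi)=\partial\eta\}$, and $\iota^*D^m_l=e^*C_l$ for $l>m+1$. So the cone of $\psi^m$ arises from \eqref{eq:cone} by replacing the first two terms with the kernel of the first map. It is therefore contractible.
\end{proof}

\subsection{The construction of $X$}

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
For each $m<n$ we construct $X$ and $f$ in degrees $\le m$, with $X$ Hausdorff, such that:
\begin{enumerate}
\item[(i)] $\beta_0,\dots,\beta_m$ are surjective submersions;
\item[(ii)] in degrees $\le m$ we have $A(X)=E$, and $f$ induces $\varphi$;
\item[(iii)] there is an equivalence $\psi^m:v^*E_{>m}\to\iota^*D^m$ over $X_m$, whose restriction to $M$ is
\[
\chi^m=\big((\partial,\varphi_{m+1}),\varphi_{m+2},\varphi_{m+3},\dots\big).
\]
\end{enumerate}
For $m=0$ apply Lemma \ref{lem:step} with $e=f_0$, $\theta=\id$ and $\Psi=\varphi$. The map $\beta_0$ is surjective because $f_0$ meets every orbit.

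Let $m\ge1$. By (iii) and Lemma \ref{lem:transport}(2) in degree $m-1$, every map $g:N\to P_m$ from a Hausdorff manifold carries a \emph{distinguished} homotopy class of equivalences $v^*E_{\ge m}\to g^*C$. These classes are compatible with pullback. For the totally degenerate simplices $M\to P_m$, the class contains $\chi^{m-1}$.

\emph{A chart around a section.} Let $\sigma$ be a section of $p$ over an open set $W\subset\La_m$, and let $\psi$ represent its distinguished class. Lemma \ref{lem:banach}(2) gives a neighbourhood $U$ of the zero section $W$ in $v^*E_m$ and a map $e:U\to P_m$ over $\La_m$, which along $W$ equals $\sigma$ and has vertical derivative $\psi_m$. By \eqref{eq:rep}, $\psi$ extends to a representative $\Psi$ of the distinguished class of $e$.

Let $V$ be the vertical bundle of $U\to W$, so that $V|_W=v^*E_m$. As $\psi$ is an equivalence, the map $(de,\partial):V\oplus e^*C_{m+1}\to e^*C_m$ is split along $W$. After shrinking $U$ it is split everywhere. We can therefore write
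\[
\Psi_m=de\circ\theta+\partial h,\qquad\text{with }(\theta,h)=(\id,0)\text{ along }W.
\]
To do so, extend $(\id,0)$ arbitrarily and correct the error with a right inverse. Shrink $U$ again so that $\theta$ is invertible, and replace $\Psi$ by the homotopic map $\Psi-\partial h-h\partial$. This leaves $\Psi|_W$ unchanged, and now $(U,e,\theta,\Psi)$ satisfies the hypotheses of Lemma \ref{lem:step}.

\emph{The degenerate simplices.} By Lemma \ref{lem:latch} they define a section of $p$ over a retractile union $L\subset\La_m$. Extend it to a section $\sigma$ over an open set $W\supset|L|$ by Lemma \ref{lem:banach}(1). Since $M$ is a closed submanifold of $W$, we may choose $\psi$ with $\psi|_M=\chi^{m-1}$. Let $U_*$ be the resulting chart.

\emph{The other simplices.} Through each point $a\in P_m$ choose a local section of $p$, and let $U_a$ be a resulting chart. By Lemma \ref{lem:step} the maps $U_a\times_{Y_m}Y_{m+1}\to Q(\pD[m])$ have open images. These images cover $Q(\pD[m])$. Indeed, given a point of $Q(\pD[m])$, fill its $Y$-part by some $y\in Y_{m+1}$, and let $a$ consist of its $X$-part and $d_0y$. Since $Q(\pD[m])$ is second countable, countably many charts $U_{a_1},U_{a_2},\dots$ suffice. Put
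\[
X_m=U_*\sqcup U_{a_1}\sqcup U_{a_2}\sqcup\cdots .
\]
The factorization $L\subset W\subset U_*\subset X_m\to P_m$ defines the degeneracies, the faces and $f_m$, and ensures the simplicial identities. Lemma \ref{lem:step} gives (i) and (iii). For (ii), we have $A_m(X)=V|_M=E_m$, and on this bundle $(d_0,df)=de=(\partial,\varphi_m)$. The fibres of $X_m\to\La_m$ have the stated dimension by construction.

\emph{The degrees $m\ge n$.} For finite $n$, put $X_m=P_m$ for $m\ge n$. Then $\beta_m$ is a base change of $Y_{m+1}\to Y(\La[m+1,0])$, so it is a diffeomorphism. On $P_n$ both $C$ and $v^*E_{\ge n}$ are concentrated in degree $n$. The distinguished classes therefore identify each fibre of $\ker dp$ with the corresponding fibre of $v^*E_n$, and over $M$ they do so by $(\partial,\varphi_n)$. Hence $X_n$ has the stated finite dimension, and (ii) holds in degree $n$. For $m>n$ we have $X_m\cong\La_m$ by \eqref{eq:P}.

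All $\beta_m$ are now surjective submersions, so $X$ satisfies all Kan conditions. Let $m>n$, and let $x,x'\in X_m$ fill the same $j$-th horn. Then $f(x)=f(x')$. So $d_jx$ and $d_jx'$ have the same boundary and the same image in $Y$. They are equal because $X_{m-1}=P_{m-1}$, and then $x=x'$ because $X_m=P_m$. Thus $X$ is a Lie $n$-groupoid.
\end{proof}

\subsection{Comments on the \'etale condition and on dimensions}

If each $E_k$ has constant rank $r_k$, the groupoid just constructed has type $(r_0,r_1,\dots)$. This is because $\D[m]$ is built from the vertex $0$ by filling $\binom mk$ horns $\La[k,0]$ for each $k\ge1$.

\begin{proof}[Proof of Corollary \ref{cor:size}]
At a unit, the derivative of a hypercover $Z\to X$ is a trivial fibration of simplicial vector spaces. So it induces a surjective quasi-isomorphism on the fibres of the tangent complexes.

1. Let $X\leftarrow Z\to Y$ be 1-equivalences. The map $A(Z)\to A(X)$ is surjective with exact kernel, so it has a section which is a chain map. Composing with $A(Z)\to A(Y)$ gives the required equivalence. The converse is Theorem \ref{thm:tangent} with $f_0=\id$.

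2. The condition is necessary by item 1. If it holds, then $\rk\partial_k+\rk\partial_{k+1}=\rk A_k(Y)$. Both summands are lower semicontinuous, hence locally constant. Let $E\subset A(Y)$ agree with $A(Y)$ in degrees $<k-1$, be a complement of $\partial A_k(Y)$ in degree $k-1$, and vanish above. Theorem \ref{thm:tangent} gives a presentation $X$ whose $0$-th horn maps are \'etale in degrees $m\ge k$.

Suppose that $m\ge k$ and that $\xi\in T_xX_m$ vanishes on $\La[m,j]$. Fill the tangent horn $\La[m+1,j+1]$ at $s_0x$ whose $0$-th face is $\xi$ and whose other faces are zero, and call the filler $\zeta$. Then $d_{j+1}\zeta$ vanishes on $\La[m,0]$, so it is zero. Hence $d_j\xi=d_0d_{j+1}\zeta=0$. Now $\xi$ vanishes on $\La[m,0]$, so $\xi=0$. Thus all horn maps in degree $m$ are \'etale.

3. Take for $E$ the homology of $A(Y)$ with zero differential. For any presentation $X$, the Dold--Kan correspondence shows that $X_m$ has dimension $\sum_k\binom mk\dim A_k(X)\ge\sum_k\binom mk b_k$ at the unit.

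4. Call the alternating sum $c_m(y)$. For a Lie $n$-groupoid of type $(r_i)$ it is the rank of $\partial_{m+1}$ at $y$. This proves necessity.

Conversely, fix $y$ and put $c_{-1}=0$. Since $r_i=b_i+c_i+c_{i-1}$, there are a complex $F$ of vector spaces with $\dim F_i=r_i$ and a quasi-isomorphism $\phi:F\to A(Y)_y$. Choose a germ $f_0:(F_0,0)\to(Y_0,y)$ with derivative $\phi_0$. Let $E_i$ be the trivial bundle with fibre $F_i$, and let $\varphi_0=df_0$. Put $Z_{-1}=f_0^*TY_0$. Having extended $\partial$ and $\phi$ to a neighbourhood of $0$ in degrees $\le m$, put
\[
Z_m=\{(\xi,\eta)\in E_m\oplus f_0^*A_{m+1}(Y):\partial\xi=0,\ \varphi\xi=\partial\eta\}.
\]
This is the kernel of a map to the bundle $Z_{m-1}$, and that map is surjective at $0$ because the cone of $\phi$ is exact. So near $0$ the map is surjective and $Z_m$ is a bundle. We can then extend $(\partial,\phi_{m+1})$ to a bundle map $E_{m+1}\to Z_m$. After $n$ steps we have $Z_n=0$, and $\varphi$ is an equivalence over a neighbourhood $M_y$ of $0$.

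By Lemma \ref{lem:step} with $m=0$, the union of the orbits meeting $f_0(M_y)$ is open. So countably many $M_y$ meet all orbits. Apply Theorem \ref{thm:tangent} to their disjoint union. The result is Morita equivalent to $Y$ by Theorem \ref{thm:main}.
\end{proof}

\section{Integration of Lie $\ell$-algebroids}

A \emph{Lie $\ell$-algebroid} over $M$ consists of vector bundles $E_1,\dots,E_\ell$ and a differential on the graded commutative algebra $\cA=\Gamma(\mathrm{Sym}(E_1^*\oplus\dots\oplus E_\ell^*))$, where $E_k^*$ has degree $k$. With $E_0=TM$, the transpose of the linear part of the differential makes $E$ a complex of vector bundles.

\subsection{A finite dimensional model}

Fix $r\ge1$. Let $\Omega(\D^m)$ be the Banach complex of $C^r$ forms on the Euclidean simplex whose differential is also $C^r$. We use the theorem of \v Severa and \v Sira\v n \cite[\S\S4--6]{ss}: \emph{the spaces $Y_m$ of dg algebra maps $\cA\to\Omega(\D^m)$ form a Kan simplicial Banach manifold with $Y_0=M$.} These spaces carry the $C^r$ topology, so they are second countable. In the charts of \cite[\S4]{ss}, the tangent space at the constant simplex $x\in M$ is the space of solutions of the linearized equation. That is,
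\[
T_xY_m=\{\text{cochain maps }E_x^*\to\Omega(\D^m)\}.
\]

Whitney forms and integration over faces give a decomposition $\Omega(\D^m)=C^*(\D[m])\oplus\Omega'(\D^m)$ of simplicial cochain complexes, where $C^*$ denotes normalized cochains. The cochain maps $E^*\to C^*(\D[\bullet])$ form the simplicial bundle whose normalization is $E$. So we obtain a chain map $\varphi:E\to A(Y)$ with $\varphi_0=\id$ and
\begin{equation}\label{eq:whitney}
\int_{\D^k}\varphi(\xi)(u)=\langle u,\xi\rangle\qquad(\xi\in E_k,\ u\in E_k^*).
\end{equation}

\begin{lemma}
The map $\varphi$ is an equivalence.
\end{lemma}

\begin{proof}
We must show that the simplicial Banach space of cochain maps $E_x^*\to\Omega'(\D^\bullet)$ has contractible normalization. Dupont's operator \cite{dupont,getzler} gives a contraction $s$ of $\Omega'$ which commutes with the simplicial maps. It is bounded, being built from Poincar\'e homotopy operators and products with Whitney forms. The formula $g\mapsto dsg+sgd$ retracts the graded maps $E_x^*\to\Omega'$ onto the cochain maps. So our space is a retract of $\bigoplus_k\Omega^k(\D^\bullet)\otimes E_{k,x}$.

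It remains to contract the normalization of $\Omega^k(\D^\bullet)$. A cycle is a form $\omega$ on $\D^{m-1}$ whose pullback to each face is zero. Let $\pi$ be the radial projection of $\D^m$ from the vertex $0$ to the opposite face. Let $\rho$ be a smooth function which is $0$ near that vertex and $1$ near that face. Then $\omega\mapsto\rho\,\pi^*\omega$ is a bounded right inverse of the differential onto the cycles. Such right inverses in all degrees give a contraction.
\end{proof}

Theorem \ref{thm:tangent}, with $n=\infty$, now gives a Hausdorff finite dimensional Lie $\infty$-groupoid $X$ with $X_0=M$ and $A(X)=E$, and a weak equivalence $f:X\to Y$ inducing $\varphi$. As in the proof of Corollary \ref{cor:size}(2), all horn maps of $X$ are \'etale in degrees $>\ell$.

\subsection{Proof that the model differentiates to $\cA$}

We recall what we need from Cabrera and del Hoyo \cite[\S\S3, 5]{cdh}. They attach to a simplicial manifold $X$, functorially, a commutative dg algebra $\CE(X)$, its \emph{differentiation}. As a graded algebra over $C^\infty(X_0)$ it is free, with indecomposables $\Gamma(A_k(X)^*)$ in degree $k\ge1$. They show that it is the value on $C^\infty(X_\bullet)$ of the left adjoint of denormalization with the shuffle product, a construction going back to Pridham.

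Written out, the unit of this adjunction is a cochain map
\[
\nu:\big(C^\infty(X_\bullet),\textstyle\sum(-1)^id_i^*\big)\longrightarrow\CE(X),
\]
which is the identity in degree $0$, vanishes on the image of $d_i^*$ for $i\ge1$, and satisfies
\begin{equation}\label{eq:shuffle}
\nu(ab)=\sum_{i+j=k}\ \sum_{(\sigma,\tau)}\operatorname{sgn}(\sigma,\tau)\,\nu(a\circ\sigma^*)\,\nu(b\circ\tau^*)\qquad(a,b\in C^\infty(X_k)).
\end{equation}
Here $(\sigma,\tau):[k]\to[i]\times[j]$ runs over the shuffles, and $\sigma^*:X_i\to X_k$, $\tau^*:X_j\to X_k$ are the degeneracies. The class of $\nu(a)$ among the indecomposables is $da|_{A_k(X)}$.

\begin{prop}\label{prop:diff}
For the groupoid $X$ constructed above, $\CE(X)\cong\cA$.
\end{prop}

\begin{proof}
By \eqref{eq:shuffle}, $\nu$ is linear over $C^\infty(M)$ acting through the vertex $0$. It also kills any product of $k+1$ functions on $X_k$ which vanish on $M$, since each term of the iterated formula has a factor of degree $0$. So in degree $k$ the map $\nu$ is a vector bundle map applied to the $k$-jet along $M$. In particular it commutes with integration over a parameter.

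For $u\in\cA^p$, let $\omega_k(u):X_k\to\Omega^p(\D^k)$ be the smooth map $x\mapsto f(x)(u)$. Applying $\nu$ to its coefficients gives a $p$-form $\bar\omega_k(u)$ on $\D^k$ with values in $\CE^k(X)$. Put
\[
\Theta(u)=\int_{\D^p}\bar\omega_p(u)=\nu\Big(\int_{\D^p}\omega_p(u)\Big)\in\CE^p(X).
\]
This is the identity in degree $0$, and it is a cochain map by Stokes' theorem.

Let $u'\in\cA^q$ and $k=p+q$. We have $\omega_k(uu')=\omega_k(u)\wedge\omega_k(u')$. Since $f$ is simplicial, $\omega_k(u)\circ\sigma^*$ is the pullback of $\omega_i(u)$ along the affine map $\sigma:\D^k\to\D^i$. Applying \eqref{eq:shuffle} at each point of $\D^k$ gives
\[
\bar\omega_k(uu')=\sum_{i+j=k}\ \sum_{(\sigma,\tau)}\operatorname{sgn}(\sigma,\tau)\ \sigma^*\bar\omega_i(u)\wedge\tau^*\bar\omega_j(u'),
\]
where coefficients are multiplied in the order written. A term vanishes unless $i\ge p$ and $j\ge q$, that is, unless $(i,j)=(p,q)$. The signed $(p,q)$-shuffles triangulate $\D^p\times\D^q$. So integration and Fubini's theorem give $\Theta(uu')=\Theta(u)\Theta(u')$.

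Since $f$ induces $\varphi$, formula \eqref{eq:whitney} says that $\Theta$ is the identity on the indecomposables $\Gamma(E_k^*)$. Both algebras are free, so $\Theta$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie3}]
Let $n=\ell+1$, and let $X'$ be the $n$-truncation of $X$ as a simplicial sheaf \cite[\S3]{henriques}. It agrees with $X$ in degrees $<n$, the sheaf $X'_n$ is the quotient of $X_n$ by homotopy relative to the boundary, and the horn maps of $X'$ are isomorphisms in degrees $>n$.

The homotopy relation is the image of the map
\[
\{(x,z)\in X_n\times X_{n+1}: z=s_0x\text{ on }\La[n+1,0]\}\longrightarrow X_n\times_{X(\La[n,0])}X_n,\qquad(x,z)\mapsto(x,d_0z).
\]
Both sides are \'etale over $X_n$, so the map is \'etale and the relation is open. Thus $X'_n$ is the quotient of an \'etale space over $X(\La[n,0])$ by an open equivalence relation. It is therefore a manifold, possibly not Hausdorff, and $X_n\to X'_n$ is surjective and \'etale.

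It follows that the horn maps of $X'$ in degree $n$ are surjective and \'etale. By induction the spaces $X'_m\cong X'(\La[m,j])$ for $m>n$ are manifolds. So $X'$ is a Lie $n$-groupoid. The map $X\to X'$ is an isomorphism on tangent complexes, and hence on differentiations. Proposition \ref{prop:diff} gives $\CE(X')\cong\cA$.
\end{proof}

\end{document}
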